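\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Routing fermions as fast as qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on any connected network of $N$ qubits with bounded degree and routing number $R$, every permutation of $N$ fermionic modes in the Jordan--Wigner encoding is realized by a Clifford circuit of depth $O(R+R^{2/3}\log N)$, with no ancillas and no measurements. The previous bound for general networks was $O(R\log N)$. As soon as $R\ge\log^3N$, for instance on all planar networks of bounded degree, the fermionic signs thus cost only a constant factor more than the swaps that move the qubits. We apply the theorem to permutations of Majorana operators, matchgate designs and the simulation of fermionic circuits. We also show that with all-to-all connectivity the fermionic Fourier transform on $N=2^\nu$ modes has ancilla-free depth $\Theta(\log N)$.
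\end{abstract}

\section{Introduction and main theorem}

A system of $N$ fermionic modes $a_1,\dots,a_N$ can be described by $N$ qubits. One orders the modes and sets \cite{JW}
\begin{equation}
a_j=\tfrac12\,Z_1\cdots Z_{j-1}(X_j+iY_j),
\end{equation}
thus trading anticommuting generators for generators that commute at different sites. The price is that an even (parity-preserving) gate on two modes is in general a two-qubit gate only if the modes are consecutive. A simulation must therefore keep reordering them. For a permutation $\pi$, let $U_\pi$ be the unitary that fixes the vacuum and satisfies $U_\pi a_jU_\pi^\dagger=a_{\pi(j)}$. For $x\in\F^N$,
\begin{equation}\label{Upi}
U_\pi\ket{x}=(-1)^{Q_\pi(x)}\ket{x'},\qquad x'_{\pi(j)}=x_j,\qquad
Q_\pi(x)=\sum_{i<j,\ \pi(i)>\pi(j)}x_ix_j .
\end{equation}
We call $Q_\pi$ an \emph{inversion form}. The task of implementing $U_\pi$ is known as \emph{fermion routing}.

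Suppose that the qubits occupy, in any order, the $N$ vertices of a connected graph $G$. A \emph{circuit on $G$} is a sequence of layers of gates with disjoint supports, each support being a vertex or an edge. The \emph{routing number} $R$ of $G$ \cite{ACG} is the least number of layers of swaps that suffices for every permutation of the qubits. So (\ref{Upi}) without its sign takes depth at most $R$, and the problem is to find out how much the sign adds.

On a line it adds nothing, because swaps can be replaced by fermionic swaps \cite{Kiv}. On the complete graph Maskara et al.\ \cite{Mas} reached depth $O(\log N)$ using ancillas, measurements and feedforward. Without these resources, Constantinides et al.\ \cite{Con} obtained $O(\log^2N)$, Aigner et al.\ \cite{Aig} obtained $O(\log^{1+\epsilon}N)$, and West, Cerezo and Larocca \cite{WCL} obtained the optimal $O(\log N)$. For a general graph the best bound known to us is $O(R\log N)$ \cite[Theorem 1]{WCL}. The logarithm has been removed for grids \cite{LXD,Aig}, by constructions that use their product structure. One may ask whether it can be removed on an arbitrary network. Our main result replaces it by an additive term whenever the degree is bounded.

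\begin{theorem}\label{main}
Let $G$ be a connected graph with $N$ vertices, maximum degree at most $\Delta$ and routing number $R$. For every permutation $\pi$, the unitary $U_\pi$ is exactly equal to a Clifford circuit on $G$ of depth
\begin{equation}\label{bound}
O\bigl(R+R^{2/3}\log N\bigr),
\end{equation}
where the constant depends only on $\Delta$. No ancillas or measurements are used. In particular, the depth is $O(R)$ if $R\ge\log^3N$.
\end{theorem}

The last case covers all connected subgraphs of a lattice of fixed dimension. It also covers all planar graphs of bounded degree, since for them $R=\Omega(\sqrt N)$ by the separator theorem \cite{LT}. On every graph of bounded degree $R\ge\operatorname{diam}G=\Omega(\log N)$, so (\ref{bound}) is smaller than $R\log N$ by a factor $\Omega(\log^{1/3}N)$. For $R<\log^3N$ it exceeds $R$ by a factor $O(\log^{2/3}N)$. We do not know whether some loss is necessary in that range, and we do not improve on \cite{WCL} for graphs of unbounded degree.

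The idea is to express the sign through products $\gamma_u\gamma_v$ of anticommuting generators, which commute unless they share an index. While the modes travel through the network the sign can then be collected locally, apart from a contribution that depends only on the total flow modulo $2$. This flow is a cycle. We push it into a subgraph with few independent cycles, where the remaining sign is an inversion form small enough to be computed directly.

We need some notation. All implied constants depend only on $\Delta$. Put $K=3(2c_0+5)$, where $c_0$ is the absolute constant in the packet routing theorem recalled in Section \ref{paths}. Divide the vertices of $G$ into connected sets, called \emph{nodes}, each with between $K$ and $(\Delta+1)K$ vertices. (In a rooted spanning tree, repeatedly cut off a minimal branch with at least $K$ vertices, and join the remainder to an adjacent piece.) Let $H$ be the simple graph in which two nodes are adjacent if an edge of $G$ joins them. It is connected, has bounded degree and has $n=\Theta(N)$ nodes, with $n\le N/K$. We may assume $n\ge2$. Its edge set is denoted by $E$, and paths are identified with vectors in $\F^E$.

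A \emph{form} is a polynomial function $f$ over $\F$ of degree at most two, in $O(n)$ variables, with $f(0)=0$. A \emph{restriction} of $f$ is obtained by setting some variables to zero. Write $D_f\ket{x}=(-1)^{f(x)}\ket{x}$. For $T\ge R$ we say that $f$ has \emph{cost} $O(T)$ if, for each restriction $f'$ to at most $n$ variables, there is a Clifford circuit on $G$ of depth $O(T)$ that acts as $D_{f'}$ on the qubits holding these variables and as the identity on all others. As $T\ge R$, it does not matter where the variables are placed. A form is \emph{sparse} if each variable occurs in $O(1)$ monomials. A linear map $A$ has cost $O(T)$, or is sparse, if the same is true of the form $\langle y,Ax\rangle$. The following rules are proved in Appendix \ref{appforms}.

\begin{prop}\label{calc}
Let $T\ge R$.
\begin{enumerate}
\item[(a)] Divide the variables of $f$ into $O(1)$ classes. If the restriction of $f$ to each union of at most two classes has cost $O(T)$, so has $f$. If $f$ has cost $O(T)$ and at most $N$ variables, then $D_f$ has depth $O(T)$.
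\item[(b)] Costs add under sums. If a form $g$ and linear maps $A,B$ have cost $O(T)$, so have $g\circ A$ and $BA$.
\item[(c)] Suppose that a circuit on $G$ of CNOT, CZ and $Z$ gates has depth $O(T)$, acts as the identity outside a set of at most $N/3$ qubits, and on this set takes each $\ket{x,0}$ to $(-1)^{f(x)}$ times a basis state. Then $f$ has cost $O(T)$.
\item[(d)] Sparse forms, sparse maps and the prefix sum map $x\mapsto(x_1+\dots+x_j)_j$ have cost $O(R)$.
\item[(e)] An inversion form in $m$ variables has cost $O\bigl(R+R\,(m/n)\log N\bigr)$.
\end{enumerate}
\end{prop}

Next consider the real Clifford algebra with one generator $\gamma_v$ for each node, where $\gamma_v^2=1$ and $\gamma_u\gamma_v=-\gamma_v\gamma_u$ for $u\ne v$. It serves only to keep track of signs. A \emph{chord} is an ordered pair of distinct nodes. For a list $P$ of chords $(u_i,v_i)$, $1\le i\le m$, put
\begin{equation}
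W_P(y)=(\gamma_{u_1}\gamma_{v_1})^{y_1}\cdots(\gamma_{u_m}\gamma_{v_m})^{y_m},\qquad y\in\F^m .
\end{equation}
Fix an order and an orientation of the edges, so that $E$ is such a list. Two of its factors anticommute exactly when they share one node, and each has square $-1$. Hence
\begin{equation}\label{cocycle}
W_E(z)W_E(z')=(-1)^{\kappa(z,z')}\,W_E(z+z'),
\end{equation}
where $\kappa$ is bilinear, and $\kappa(e,e')=1$ precisely if $e=e'$, or if $e$ comes after $e'$ and shares a node with it. Moreover
\begin{equation}\label{path}
W_E(\Gamma)=\pm\gamma_u\gamma_v
\end{equation}
for a path $\Gamma$ from $u$ to $v$, also when $u=v$. The next two propositions are proved in Section \ref{paths} and Appendix \ref{appsparse} respectively.

\begin{prop}\label{reroute}
Let $P$ be a list of chords in which each node occurs $O(1)$ times. Let $\Gamma_i$ be a simple path in $H$ from $u_i$ to $v_i$. Assume that each path has length at most $D$ and that each node lies on at most $D$ paths. Put $Ay=\sum_iy_i\Gamma_i$. Then
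\begin{equation}
W_P(y)=(-1)^{f(y)}\,W_E(Ay)
\end{equation}
for a form $f$, and both $f$ and $A$ have cost $O(R+D)$.
\end{prop}

\begin{prop}\label{sparse}
For each integer $s\ge1$ there is a subgraph $H'$ of $H$ whose cycle space has dimension $O(n/s)$, with the following property. The ends of every edge of $H$ can be joined by a simple path in $H'$ of length $O(s\log n)$, in such a way that each node lies on $O(s^2\log n)$ of these paths.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{Upi}) and Proposition \ref{calc}(a) it is enough to bound the cost of $Q_\pi$. Its restrictions to $n$ variables are again inversion forms. So we may assume that $\pi$ permutes $\{1,\dots,n\}$, and we label the nodes by this set.

\emph{Step 1: writing the sign with chords.} With $x'$ as in (\ref{Upi}),
\begin{equation}\label{sort}
\gamma_{\pi(1)}^{x_1}\cdots\gamma_{\pi(n)}^{x_n}=(-1)^{Q_\pi(x)}\,\gamma_1^{x'_1}\cdots\gamma_n^{x'_n}.
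\end{equation}
Put $p_j=x_1+\dots+x_j$ and $p'_j=x'_1+\dots+x'_j$, so that $p'_n=p_n$. The left side of (\ref{sort}) equals
\[
(\gamma_{\pi(1)}\gamma_{\pi(2)})^{p_1}\cdots(\gamma_{\pi(n-1)}\gamma_{\pi(n)})^{p_{n-1}}\,\gamma_{\pi(n)}^{p_n},
\]
because $p_{j-1}+p_j=x_j$. Rewriting the right side in the same way and multiplying by its inverse, we get
\begin{align}
(-1)^{Q_\pi(x)}={}&(\gamma_{\pi(1)}\gamma_{\pi(2)})^{p_1}\cdots(\gamma_{\pi(n-1)}\gamma_{\pi(n)})^{p_{n-1}}\,(\gamma_{\pi(n)}\gamma_n)^{p_n}\nonumber\\
&\times(\gamma_n\gamma_{n-1})^{p'_{n-1}}\cdots(\gamma_2\gamma_1)^{p'_1}\;=\;W_P(Bx).\label{chords}
\end{align}
The factor with exponent $p_n$ is omitted if $\pi(n)=n$. Each node occurs at most four times in the list $P$. The linear map $B$ consists of prefix sums in two orders, so it has cost $O(R)$.

\emph{Step 2: moving the chords onto the edges.} Split $P$ into $O(1)$ families of disjoint chords, and choose a vertex of $G$ in each node. For each family, consider $R$ layers of swaps that exchange the chosen vertices of every chord. Each token follows a walk of length at most $R$, and each vertex is visited by at most $R+1$ tokens. Projecting the walks to $H$ and erasing loops, we obtain paths as in Proposition \ref{reroute} with $D=O(R)$. Thus
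\begin{equation}\label{first}
W_P(Bx)=(-1)^{f_1(Bx)}\,W_E(z),\qquad z=A_1Bx,
\end{equation}
where $f_1$ and $A_1$ have cost $O(R)$.

\emph{Step 3: moving the edges onto $H'$.} Apply Proposition \ref{reroute} again, now to the list $E$ and the paths of Proposition \ref{sparse}. This gives
\begin{equation}\label{second}
W_E(z)=(-1)^{f_2(z)}\,W_E(z'),\qquad z'=A_2z,
\end{equation}
where $f_2$ and $A_2$ have cost $O(R+s^2\log N)$, and $z'$ is supported in $H'$. By (\ref{chords})--(\ref{second}), $W_E(z')$ is a scalar. Hence every node meets an even number of edges of $z'$, that is, $z'$ lies in the cycle space of $H'$. Let $\mu=O(n/s)$ be the dimension of this space.

\emph{Step 4: the remaining sign.} Repeatedly delete from $H'$ the nodes of degree at most one. What is left splits into edge-disjoint \emph{threads}. These are the paths, possibly closed, with ends of degree at least three and inner nodes of degree two, together with the components that are cycles. There are at most $3\mu$ threads. Indeed, a connected multigraph with $v$ vertices, $e$ edges and minimum degree at least three has $e-v+1\ge e/3$.

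The vector $z'$ vanishes on the deleted edges and is constant on each thread. So $z'=\sum_\theta\zeta_\theta\Gamma_\theta$, where $\Gamma_\theta$ runs over the threads and $\zeta$ is a selection of coordinates of $z'$. Let $u_\theta,v_\theta$ be the ends of $\Gamma_\theta$ (for a cycle, any one of its nodes taken twice). By (\ref{cocycle}) and (\ref{path}),
\[
W_E(z')=(-1)^{g(\zeta)}\prod_\theta\gamma_{u_\theta}^{\zeta_\theta}\gamma_{v_\theta}^{\zeta_\theta},\qquad
g(\zeta)=\text{linear}+\sum_{\theta<\theta'}\zeta_\theta\zeta_{\theta'}\,\kappa(\Gamma_\theta,\Gamma_{\theta'}).
\]
The form $g$ is sparse, since threads meet only at their ends. Sort the at most $6\mu$ letters of the last product by their nodes, never exchanging two letters with the same node. The sorted product is $1$, because each node has even total exponent. The sign produced by the sorting is an inversion form in at most $6\mu$ variables, evaluated on two copies of $\zeta$. By Proposition \ref{calc}(b), (d) and (e),
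\[
W_E(z')=(-1)^{f_3(\zeta)},\qquad f_3\ \text{of cost}\ O\bigl(R+(R/s)\log N\bigr).
\]

Altogether $Q_\pi(x)=f_1(Bx)+f_2(z)+f_3(\zeta)$, where $z$ and $\zeta$ are obtained from $x$ through a bounded number of the linear maps above. By Proposition \ref{calc}(b), $Q_\pi$ has cost
\[
O\bigl(R+s^2\log N+(R/s)\log N\bigr).
\]
The choice $s=\lceil R^{1/3}\rceil$ gives (\ref{bound}).
\end{proof}

Several ingredients have earlier sources. The algebra of edge operators (\ref{cocycle}) underlies the superfast encoding of Bravyi and Kitaev \cite{BK} and the methods based on auxiliary fermions \cite{Ball,VC}. Irmejs and Cirac \cite{IC} used the latter to make the logarithmic overhead additive when a fixed sparse Hamiltonian is simulated for many steps with ancillas. The decomposition behind Proposition \ref{calc}(e) is in essence the one into interleaves and prefix sums of \cite{Mas,Con}. Borrowing qubits in an unknown state, as we do for Proposition \ref{calc}(b) and (c), goes back to \cite{Bar}. Proposition \ref{sparse} combines the greedy spanner of \cite{Alt} with the ball growing of \cite{Awe}, and is close in spirit to the low-congestion cycle covers of \cite{PY}.

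Section \ref{paths} proves Proposition \ref{reroute}. Section \ref{appl} applies the theorem to fermionic circuits and Majorana operators, and compares it with lower bounds. Section \ref{fft}, which is independent of the others, removes the logarithmic overhead from the fermionic Fourier transform.

\section{Collecting the signs along paths}\label{paths}

We use the following theorem of Leighton, Maggs and Rao \cite{LMR}. \emph{There is an absolute constant $c_0$ with this property. Let packets be given in a directed network, each with a route that repeats no arc. Suppose that the routes have length at most $D$ and that each arc lies on at most $D$ routes. Then there is a schedule of $O(D)$ steps in which each arc is crossed by at most one packet per step, and in which each packet that has started but not finished waits in a queue at the end of the arc it last crossed, no queue holding more than $c_0$ packets.}

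We need a bound on the number of packets at a node that does not depend on its degree.

\begin{lemma}\label{sched}
In the setting of Proposition \ref{reroute}, assume that each node occurs at most twice in $P$. Then one packet can be moved along each $\Gamma_i$ in $O(D)$ rounds, so that no node ever holds more than $2c_0+3$ packets, and the edges crossed in one round are at distance at least five from each other.
\end{lemma}

\begin{proof}
Form a network from the nodes of $H$ and one extra point $o$, with arcs $o\to v$ and $v\to o$ for each node $v$. Replace a path $w_0,\dots,w_l$ by the route $o,w_0,o,w_1,\dots,o,w_l$. It repeats no arc and has length at most $2D+1$, and each arc lies on at most $D$ routes. Take a schedule as in the theorem. In $H$, let the packet start at $w_0$ and move to $w_j$, $j\ge1$, when it crosses the arc $o\to w_j$.

Between steps, a node $v$ holds at most $2c_0$ packets from the queues of its two arcs, and at most two packets that have not started or have finished. In one step at most one packet enters $v$. As $H$ has bounded degree, the moves of a step can be divided into $O(1)$ rounds with the stated separation. During these rounds the number of packets at $v$ rises by at most one.
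\end{proof}

\begin{proof}[Proof of Proposition \ref{reroute}]
By (\ref{cocycle}) and (\ref{path}) the stated identity holds with
\begin{equation}
f(y)=\text{linear}+\sum_{i<j}y_iy_j\,\kappa(\Gamma_i,\Gamma_j).
\end{equation}
Split $P$ into $O(1)$ families of disjoint chords. By Proposition \ref{calc}(a) it is enough to treat two families at a time, so we may assume that Lemma \ref{sched} applies. Order all moves of its schedule by time, breaking ties arbitrarily, and denote this order by $\prec$. A move $\sigma$ carries a packet $i(\sigma)$ across an edge $e_\sigma$. Let $w_j(\sigma)$ be the position of packet $j$ just before $\sigma$. Define
\begin{align}
f'(y)&=\sum_{\sigma\prec\tau}y_{i(\sigma)}\,y_{i(\tau)}\,\kappa(e_\sigma,e_\tau),\\
f''(y)&=\sum_\sigma\ \sum_{j>i(\sigma),\ w_j(\sigma)\in e_\sigma}y_{i(\sigma)}\,y_j .
\end{align}

We claim that $f+f'+f''$ is sparse. Regard nodes as basis vectors over $\F$, and let $\partial e$ be the sum of the ends of $e$. The definition of $\kappa$ gives
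\[
\kappa(e,e')+\kappa(e',e)=\langle\partial e,\partial e'\rangle .
\]
Fix $i<j$, and let $\sigma$ and $\tau$ run over the moves of $i$ and of $j$ respectively. In the coefficient of $y_iy_j$ in $f+f'$ the terms with $\sigma\prec\tau$ cancel, and we are left with
\begin{align*}
\sum_{\tau\prec\sigma}\bigl[\kappa(e_\sigma,e_\tau)+\kappa(e_\tau,e_\sigma)\bigr]
&=\sum_\sigma\Bigl\langle\partial e_\sigma,\sum_{\tau\prec\sigma}\partial e_\tau\Bigr\rangle
=\sum_\sigma\bigl\langle\partial e_\sigma,\,u_j+w_j(\sigma)\bigr\rangle\\
&=\langle u_i+v_i,\,u_j\rangle+\sum_\sigma\bigl\langle\partial e_\sigma,w_j(\sigma)\bigr\rangle .
\end{align*}
The last sum is the coefficient of $y_iy_j$ in $f''$. The first term vanishes unless the two chords share a node. This proves the claim.

It remains to bound the costs of $f'$, $f''$ and $A$, for which we use Proposition \ref{calc}(c). In each node reserve $2c_0+3$ qubits as slots for packets, one as a counter and one as a spare. These are $nK/3\le N/3$ qubits in all. Packet $i$ is a qubit holding $y_i$, initially in a slot of $u_i$. The other slots and the counters start at zero. A move swaps the packet into an empty slot of the next node. All gates associated with a move will act within distance two of its edge. They are carried out on $G$ by swapping along paths of bounded length and swapping back, so each round takes depth $O(1)$.

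For $f''$, just before each move $\sigma$ apply CZ between the moving packet and each packet $j>i(\sigma)$ at either end of $e_\sigma$.

For $f'$, split $E$ into $O(1)$ matchings and run the schedule once for each matching $M$, treating each run as a separate circuit. Assign to each $e\in M$ the counter at one of its ends. At a move $\tau$, first apply CZ between the moving packet and the counter of each $e\in M$ with $\kappa(e,e_\tau)=1$. Then, if $e_\tau\in M$, add the packet to the counter of $e_\tau$ by a CNOT. Just before $\tau$ the counter of $e$ holds the sum of $y_{i(\sigma)}$ over the moves $\sigma\prec\tau$ with $e_\sigma=e$. So the phase produced is the part of $f'$ with $e_\sigma\in M$.

For $A$, run the same circuit without its CZ gates. At the end the counter of $e\in M$ holds $(Ay)_e$. If the spare qubit of the same node holds a variable $\eta_e$, one more layer of CZ gates produces the form $\sum_{e\in M}\eta_e(Ay)_e$. Summing over $M$ gives $\langle\eta,Ay\rangle$.

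All these circuits have depth $O(D)$, and the proposition follows.
\end{proof}

\section{Routing fermionic gates and Majorana operators}\label{appl}

Let $G$ be as in Theorem \ref{main}, and put $\Lambda=R+R^{2/3}\log N$. Consider a layer of even gates on arbitrary disjoint pairs of modes. Choose $\pi$ so that each pair becomes consecutive. After conjugation by $U_\pi$ the layer consists of two-qubit gates on disjoint pairs of qubits. Such a layer takes depth $O(R)$ on $G$, as recalled at the start of Appendix \ref{appforms}. The original layer therefore takes depth $O(\Lambda)$.

Now let $\xi_{2j-1}=a_j+a_j^\dagger$ and $\xi_{2j}=i(a_j^\dagger-a_j)$ be the Majorana operators. The even Clifford gate $(1+\xi_a\xi_b)/\sqrt2$ exchanges $\xi_a$ and $\xi_b$ up to a sign and fixes the others. Every permutation of the $\xi_a$ is a product of two involutions. In an involution each mode takes part in at most two transpositions, so the transpositions can be divided into three layers of gates on disjoint sets of at most two modes. Since the $\xi_a$ are independent Pauli strings, any pattern of signs can be corrected by conjugation with a Pauli operator.

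Finally, Wan, Huggins, Lee and Babbush \cite{WHLB} proved that the unitaries inducing a uniformly random signed permutation of the $\xi_a$ form a matchgate $3$-design. This means that their first three moments agree with those of the Gaussian unitaries inducing a Haar-random element of $O(2N)$. We have obtained:

\begin{prop}
On $G$, without ancillas or measurements,
\begin{enumerate}
\item[(a)] every depth-$t$ circuit of even gates on arbitrary pairs of modes is implemented exactly in depth $O(t\Lambda)$;
\item[(b)] every signed permutation of the $2N$ Majorana operators is induced by a Clifford circuit of depth $O(\Lambda)$;
\item[(c)] there is an exact matchgate $3$-design of depth $O(\Lambda)$.
\end{enumerate}
\end{prop}

Part (b) improves the bound $O(R\log N)$ of \cite{WCL} on all graphs of bounded degree.

The benchmark in these statements is routing by swaps, and we do not claim that $R$ is a lower bound for arbitrary circuits on every graph. It is one, up to a constant, whenever it is controlled by the diameter or by a cut. Indeed, suppose that all $U_\pi$ have circuits of depth $d$ on $G$. Since $U_\pi Z_jU_\pi^\dagger=Z_{\pi(j)}$, we have $d\ge\operatorname{diam}G$. Next let $S$ be a set of at most $N/2$ vertices, let $b$ be the number of edges leaving it, and let $\pi$ map $S$ into its complement $S^c$. The map $\langle0|_SU_\pi\ket{0}_{S^c}$ has rank $2^{|S|}$, so the operator Schmidt rank of $U_\pi$ across the cut is at least $2^{|S|}$. Each gate across the cut multiplies this rank by at most four, whence $d\ge|S|/(2b)$.

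\section{The fermionic Fourier transform}\label{fft}

In this section gates may act on any two qubits, $N=2^\nu$ with $\nu\ge2$, and the modes are numbered from $0$. The fermionic Fourier transform $\mathcal F$ \cite{VCL,Fer} fixes the vacuum and satisfies
\[
\mathcal F a_j^\dagger\mathcal F^\dagger=N^{-1/2}\sum_ke^{2\pi ijk/N}a_k^\dagger .
\]
It has depth $O(\log N)$ with ancillas, measurements and feedforward \cite{Mas}, and depth $O(\log^2N)$ without them \cite{Con}. Using the optimal routing of \cite{WCL} between its $\nu$ layers gives $O(\log^2N)$ again. We avoid this loss by rearranging all levels of a binary tree at once, in the spirit of the parallel sorting of trees by Rafi and Tao \cite{RT}.

Label the modes by binary words of length $\nu$, in lexicographic order. A \emph{layer in direction $k$} consists of even gates on the pairs of modes whose labels differ only in the $k$-th digit. A \emph{butterfly circuit} has one layer in each direction, in any order.

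For a word $w$ of length at most $\nu$, let $p_w$ be the sum modulo $2$ of the $x_u$ whose label $u$ begins with $w$. In the Bravyi--Kitaev encoding \cite{BK} there is a qubit holding $s_w=p_{w0}$ for each word with $|w|<\nu$, and one more qubit holding the total parity. It is reached from the Jordan--Wigner encoding by $\nu$ layers of CNOT gates $(p_{w0},p_{w1})\mapsto(p_{w0},p_w)$. Let $\tau_k$, $1\le k<\nu$, be the permutation of the modes that exchanges digits $k$ and $k+1$.

\begin{lemma}\label{shuffle}
In the Bravyi--Kitaev encoding the following have depth $O(1)$:
\begin{enumerate}
\item[(a)] the product of the $U_{\tau_k}$ over any set of indices $k$, no two of them consecutive;
\item[(b)] any layer of even gates on the pairs of modes $(w00,w10)$, $|w|=\nu-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The permutation $\tau_k$ exchanges the blocks of labels beginning with $w01$ and $w10$, for all $|w|=k-1$. So $Q_{\tau_k}=\sum_wp_{w01}\,p_{w10}$. Write $(\alpha,\beta,\delta)=(s_w,s_{w0},s_{w1})$, so that $p_{w01}=\alpha+\beta$ and $p_{w10}=\delta$. On each such triple $U_{\tau_k}$ acts by
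\begin{equation}\label{gate}
\ket{\alpha,\beta,\delta}\mapsto(-1)^{(\alpha+\beta)\delta}\,\ket{\beta+\delta,\ \beta,\ \alpha+\beta}.
\end{equation}
It leaves the total parity and the $s_v$ with $|v|<k-1$ unchanged. It moves each $s_v$ with $|v|\ge k+1$ to the qubit $\tau_kv$. This permutation of qubits does not touch the triples belonging to an index $k'\le k-2$, and it permutes those belonging to an index $k'\ge k+2$ among themselves. Hence it commutes with the layers of gates (\ref{gate}) for the other indices. The whole product is therefore one layer of disjoint three-qubit gates followed by a permutation of the qubits, and the latter is a product of two layers of swaps.

(b) The triple $(s_w,s_{w0},s_{w1})$ is an invertible linear function of $(x_{w00},x_{w01},x_{w10})$. An even gate on the modes $w00$ and $w10$ involves only these three occupation numbers and preserves $p_w$. So it leaves all other qubits unchanged and is a gate on the triple.
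\end{proof}

Call an operation as in Lemma \ref{shuffle}(a) a \emph{stage}. By odd--even transposition sorting \cite{Knu}, any permutation of the digits is a product of at most $\nu$ stages.

Now consider a butterfly circuit. Its layer in direction $\nu$ acts on consecutive modes, so it has depth one in the Jordan--Wigner encoding. It remains to treat the parts before and after this layer, each of which uses every direction $k\le\nu-1$ at most once. In such a part the gates on labels ending in $0$ commute with the gates on labels ending in $1$. Conjugation by a layer of fermionic swaps in direction $\nu$ exchanges the two kinds, so we need only treat the first.

Pass to the Bravyi--Kitaev encoding. Apply alternately the stage consisting of all odd $k\le\nu-2$ and the stage consisting of all even $k\le\nu-2$. Each of the first $\nu-1$ digits then travels at unit speed between positions $1$ and $\nu-1$, turning round at the ends, and so reaches position $\nu-1$ within $2\nu$ stages. By a preliminary permutation of these digits we can make them arrive there in any prescribed order. When a digit first arrives, we apply the gates in its direction by Lemma \ref{shuffle}(b). At the end we restore the order of the digits and the encoding. The total depth is $O(\nu)$.

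The Cooley--Tukey factorization writes the Fourier matrix as a reversal of the digits times $\nu$ unitary matrices, each a direct sum of $2\times2$ blocks in one direction. Hence $\mathcal F$ is a butterfly circuit composed with a permutation of the digits, and has depth $O(\nu)$. Conversely, $\mathcal FZ_0\mathcal F^\dagger=1-2b^\dagger b$ with $b=N^{-1/2}\sum_ja_j$. This operator commutes with no $Z_j$, so it acts on all $N$ qubits, and the depth of $\mathcal F$ is at least $\log_2N$. This proves:

\begin{theorem}
With all-to-all connectivity and $N=2^\nu$, every fermionic butterfly circuit is implemented exactly on $N$ qubits in depth $O(\log N)$, without ancillas or measurements. The fermionic Fourier transform has depth $\Theta(\log N)$ in this model.
\end{theorem}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{calc}}\label{appforms}

Each node contains an edge of $G$, so $G$ has a matching with $n=\Theta(N)$ edges. A layer of gates on arbitrary disjoint pairs of qubits can therefore be executed in depth $O(R)$, by routing the pairs onto this matching in $O(1)$ batches and routing them back.

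(a) Suppose that there are $r$ classes. Let $f_a$ and $f_{ab}$ be the restrictions to one class and to two classes. Comparing monomials, we find
\begin{equation}\label{split}
f=\sum_{a<b}f_{ab}+r\sum_af_a \pmod 2 .
\end{equation}
This gives the first statement. For the second, take classes of size at most $n/2$.

(b) The statement on sums is clear. Every form $g$ satisfies
\begin{equation}\label{cube}
g(a)=g(a+y)+g(a+y')+g(a+y+y')+g(y)+g(y')+g(y+y')
\end{equation}
for all $a,y,y'$, because its third differences vanish and $g(0)=0$. By (\ref{split}) we may assume that $g$ has at most $n$ variables, and by the definition of cost we may assume that $x$ has at most $n$ coordinates. Use two further registers of qubits, in arbitrary states, for $y$ and $y'$. There is room for them, since $3n\le N$. By (a), the phase $(-1)^{\langle y,Ax\rangle}$ has depth $O(T)$. Conjugating it by Hadamard gates on $y$ gives the operation $y\mapsto y+Ax$. The operation $y\mapsto y+y'$ is a layer of CNOT gates. So each of the six terms on the right of (\ref{cube}), with $a=Ax$, can be applied as a phase by forming its argument in one of the two registers, applying $D_g$, and restoring the register. The product is $D_{g\circ A}$, whatever the values of $y$ and $y'$.

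The form $\langle y,BAx\rangle$ is the composition of $\langle y,Bz\rangle$ with the map $(y,x)\mapsto(y,Ax)$. This map has cost $O(T)$, because an identity map corresponds to a single layer of CZ gates. So $BA$ has cost $O(T)$.

(c) On the given set of qubits the circuit acts as $\ket{u}\mapsto(-1)^{F(u)}\ket{Lu}$, with $L$ linear and $F$ a form. Following it by its CNOT gates in reverse order gives $D_F$ in depth $O(T)$. Every restriction of $f$ equals $F\circ\iota$ for an inclusion of coordinates $\iota$, and $y\mapsto y+\iota x$ is a layer of CNOT gates. Now use (\ref{cube}) as in (b). Each of the three registers has at most $N/3$ qubits.

(d) A sparse form is given by $O(1)$ layers of CZ and $Z$ gates, so it has cost $O(R)$.

Let a set of variables be totally ordered and divided into two kinds, $\alpha$ and $\beta$. Call the sum of all products $\alpha\beta$ in which $\beta$ precedes $\alpha$ a \emph{threshold form}. The prefix sum map corresponds to a threshold form. We show that all threshold forms have cost $O(R)$.

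Take a breadth-first spanning tree of $H$, which has height at most $R$, and order the nodes by a depth-first traversal of it, parents first. Any restriction of a threshold form to at most $n$ variables is, after renaming the variables, a restriction of $\sum_{u<v}\alpha_v\beta_u$. Give each node $v$ four qubits, holding $\alpha_v$, $\beta_v$ and two zeros. Working up from the leaves, compute the sum $S_v$ of the $\beta_u$ over the subtree of $v$. Working down from the root, compute $P_v=\sum_{u<v}\beta_u$. This is a local computation: for a child $w$ of $v$, the value $P_w$ is $P_v+\beta_v$ plus the $S_{w'}$ of the earlier children $w'$ of $v$. Finally apply CZ between $\alpha_v$ and $P_v$. The depth is $O(R)$, and (c) applies.

We also note that a sum of any number of threshold forms in disjoint sets of variables, with $O(n)$ variables in all, has cost $O(R)$. Indeed, concatenate the orders, and consider the resulting threshold form. Its unwanted terms, those between different sets, make up a second threshold form, obtained by moving the $\alpha$'s of each set in front of its $\beta$'s.

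(e) Write the values of $\pi$ with $\lambda=\lceil\log_2m\rceil$ binary digits, counting from $0$. Then $Q_\pi=\sum_{k=1}^\lambda Q_k$, where $Q_k$ collects the pairs $i<j$ for which $\pi(i)$ and $\pi(j)$ agree before the $k$-th digit and have $k$-th digits $1$ and $0$ respectively. Grouping the variables by their first $k-1$ digits shows that $Q_k$ is a sum of threshold forms in disjoint sets of variables.

Put $r=\lceil n/m\rceil$, so that $rm=O(n)$. A sum of at most $r$ of the $Q_k$ is $g\circ C$, where $C$ makes $r$ copies of $x$ and $g$ evaluates the different $Q_k$ on different copies. Both $g$ and $\langle y,Cx\rangle=\sum_ix_i(y_{i1}+\dots+y_{ir})$ are sums of threshold forms in disjoint sets of variables. By (b), $g\circ C$ has cost $O(R)$. We need $\lceil\lambda/r\rceil\le1+m\lambda/n$ such sums, which proves (e). \qed

\subsection{Proof of Proposition \ref{sparse}}\label{appsparse}

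Put $r=s\lceil\log_2n\rceil$ and $\ell=2r+1$. Examine the edges of $H$ one at a time. Each will be either kept or rerouted. Call a kept edge \emph{open} as long as fewer than $s\ell$ rerouted edges use it. If the ends of the current edge are joined by a simple path of at most $\ell$ open edges, reroute it along such a path. Otherwise keep it, and let it serve as its own path. Let $H'$ consist of the kept edges. Every path has length at most $\ell$, and every edge lies on at most $s\ell+1$ paths. As $H$ has bounded degree, the bounds on the paths follow.

The rerouted paths have total length at most $\ell|E|$. So at most $|E|/s$ kept edges fail to be open at the end. The edges that are still open form a graph $H''$ with no cycle of length at most $\ell+1=2r+2$. Indeed, the last edge of such a cycle to be examined would have been rerouted along the others.

Consider the balls $B_j$ of radius $j\le r$ around a node of $H''$. Since there are no short cycles, $B_j$ induces a tree, and the edges leaving $B_j$ end at distinct nodes. If more than $|B_j|/s$ edges left $B_j$ for every $j<r$, we would have $|B_r|>(1+1/s)^r\ge n$, which is impossible. So at most $|B_j|/s$ edges leave some $B_j$. Delete these edges, set the ball aside, and repeat in the rest of the graph. In the end at most $n/s$ edges have been deleted and a forest remains. The cycle space of $H'$ therefore has dimension at most $(n+|E|)/s=O(n/s)$. \qed

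\end{document}
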